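\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,shuffle}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\cgroth}{\mathfrak{K}}
\newcommand{\glide}{\mathcal{G}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\QPD}{\mathrm{QPD}}
\newcommand{\GSS}{\mathrm{GSS}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Runs}{\mathsf{Runs}}
\newcommand{\Bump}{\mathsf{BumpRuns}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\red}[1]{{\color{red}\underline{#1}}}

\begin{document}

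\title{Glide Polynomials and Reading Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The glide polynomials of O.~Pechenik--D.~Searles (2016) form a basis of the polynomial ring in which $\beta$-Grothendieck polynomials and their products have positive combinatorial expansions. We give a short, self-contained proof of these expansions and of the Littlewood-Richardson rule for the glide basis, for general $\beta$ and with the original indexing sets. All of them follow from one lemma: the flagged arrays with a given reading word, up to consecutive repetitions, include exactly one that is quasi-Yamanouchi, and they are in bijection with the glides of its weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be the variety of complete flags in $\mathbb{C}^n$. The structure sheaves of its Schubert varieties, one for each permutation $w\in S_n$, give a basis of the Grothendieck ring $K(X)$. One can compute in this basis using the \emph{Grothendieck polynomials} of A.~Lascoux--M.-P.~Sch\"utzenberger \cite{LS}. These are the case $\beta=-1$ of the \emph{$\beta$-Grothendieck polynomials} $\cgroth_w$ of S.~Fomin--A.~Kirillov \cite{FK}, while $\beta=0$ gives the Schubert polynomials. It is therefore useful to have positive formulas for the products $\cgroth_u\cgroth_v$.

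Extending work of S.~Assaf--D.~Searles \cite{AS} on the case $\beta=0$, O.~Pechenik--D.~Searles \cite{PS} found such a formula in their basis of \emph{glide polynomials} $\glide_a$. Their main theorem (Theorem~\ref{thm:main} below) combines two rules. The first expands $\cgroth_w$ as a sum over \emph{quasi-Yamanouchi pipe dreams}, and the second expands $\glide_a\glide_b$ as a sum over \emph{genomic shuffles}. In \cite{PS} these have separate proofs. For the first, pipe dreams are destandardized by repeatedly shifting and merging rows, and another iterative procedure reconstructs the fibers of this map. For the second, one inserts bars into shuffles, moves the bars and duplicates letters, matches the resulting words with pairs of glides, and regroups them into glide polynomials.

In this paper, we obtain both rules from a single lemma (Lemma~\ref{lem:key}), with no moves on pipe dreams or on barred words. We regard a pipe dream as an array of integers, and then allow the entries to be real. The lemma says that the arrays with a given reading word, ignoring consecutive repetitions, sum to one glide polynomial. Its proof consists of recording the lengths of the rows. The first rule follows because the word of a pipe dream determines its permutation. The second follows because, when two arrays on disjoint alphabets are superimposed, the word of the result determines the words of both. From \cite{PS} we use only definitions.

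The method has several antecedents. Sorting monomials by a word is the idea behind the $P$-partitions of R.~Stanley \cite{Stanley} and the compatible sequences of S.~Billey--W.~Jockusch--R.~Stanley \cite{BJS}. T.~Lam--P.~Pylyavskyy \cite{LP} developed a $K$-theoretic version without flags, including the multishuffle product. Flagged versions at $\beta=0$, which yield simpler proofs of positivity for products of slide polynomials, are due to S.~Assaf--N.~Bergeron \cite{AB} and P.~Nadeau--V.~Tewari \cite{NT}; see also A.~Hardt--D.~Wallach \cite{HW}. Our argument is closest to \cite{NT}. Real letters play the role of their augmented alphabet, and the recursion~\eqref{eq:recursion} appears there, where it is traced to V.~Reiner--M.~Shimozono \cite{RS}. For general $\beta$, the grouping of pipe dreams that we use underlies the slide complexes of E.~Smirnov--A.~Tutubalina \cite{ST}. They take the sum over a fiber of destandardization as the definition of a glide polynomial, so that the comparison with $\glide_a$ rests on \cite{PS}. An equivalent tableau definition of $\glide_a$ is given by T.~B{\aa}{\aa}th \cite{Baath}. What we add is a direct identification of each group with a set of glides, which at the same time locates the quasi-Yamanouchi pipe dreams and accounts for the dominance conditions in the genomic shuffle rule. (For positivity theorems in a different $K$-theoretic basis, proved by operator methods, see P.~Nadeau--H.~Spink--V.~Tewari \cite{NST}.)

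Section~\ref{sec:expansion} recalls the two families of polynomials, proves the lemma, and deduces the glide expansion of $\cgroth_w$. Section~\ref{sec:products} recalls the genomic shuffle product and proves the Littlewood-Richardson rules.

\section{Glide expansions of Grothendieck polynomials}\label{sec:expansion}

A {\bf weak composition} is a finite sequence $a$ of nonnegative integers, padded with trailing zeros when convenient. Write $|a|=\sum_i a_i$ and $x^a=\prod_i x_i^{a_i}$. We say $b$ {\bf dominates} $a$, written $b\ge a$, if $b_1+\dots+b_i\ge a_1+\dots+a_i$ for every $i$.

\subsection{Pipe dreams}
Index the cells of a quadrant by pairs $(i,j)$ of positive integers, as in a matrix. A {\bf pipe dream} is a finite set $P$ of cells, called {\bf crosses}. In a cross we draw two pipes that cross. In every other cell we draw two pipes that turn, one joining the left edge to the top and the other joining the bottom edge to the right. Pipe $k$ is the one entering the quadrant in row $k$. The {\bf weight} $\wt(P)$ lists the number of crosses in each row.

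The {\bf reduction} of $P$ keeps only the southwestmost crossing of any two pipes. Precisely, start in the lowest row containing a cross, visit the rows from bottom to top and each row from left to right, and change a cross to a turn whenever the two pipes now entering it have already crossed. The {\bf excess} $\ex(P)$ is the number of crosses changed. The {\bf permutation} $w$ of $P$ sends $k$ to the column where pipe $k$ of the reduction exits. The reduction has one cross for each of the $\inv(w)$ inversions of $w$, so
\begin{equation}\label{eq:excess}
\ex(P)=|P|-\inv(w).
\end{equation}
With $\PD(w)$ the finite set of pipe dreams having permutation $w$, the {\bf $\beta$-Grothendieck polynomial} is
\[
\cgroth_w:=\sum_{P\in\PD(w)}\beta^{\ex(P)}x^{\wt(P)}.
\]
Call $P$ {\bf quasi-Yamanouchi} if the leftmost cross of each nonempty row lies in column $1$ or weakly left of a cross in the next row down. Such elements of $\PD(w)$ form the set $\QPD(w)$.

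\subsection{The glide basis}
A {\bf weak komposition} $b$ is a weak composition with each nonzero entry colored black or red, and $\ex(b)$ counts its red entries. (We also underline red entries.) The following definition is from \cite{PS}, in the form given by C.~Monical--O.~Pechenik--D.~Searles \cite[Definition~2.1]{MPS}.

\begin{definition}
Suppose the nonzero entries of the weak composition $a$ are in positions $n_1<\dots<n_\ell$. A {\bf glide} of $a$ is a weak komposition $b$ for which there are indices $0=i_0<i_1<\dots<i_\ell$, with $b_i=0$ for $i>i_\ell$, such that each {\bf block} $(b_{i_{j-1}+1},\dots,b_{i_j})$ satisfies:
\begin{itemize}
\item[(G1)] its sum, minus its number of red entries, is $a_{n_j}$;
\item[(G2)] its first nonzero entry is black;
\item[(G3)] $i_j\le n_j$.
\end{itemize}
The {\bf glide polynomial} is $\glide_a:=\sum_b\beta^{\ex(b)}x^b$, summed over the glides $b$ of $a$.
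\end{definition}

Decreasing $i_j$ to the position of the last nonzero entry of its block preserves these conditions, so we always take $b_{i_j}\ne0$.

\begin{theorem}[\cite{PS}]\label{thm:basis}
The $\glide_a$ with $a$ of length $n$ form a $\mathbb{Z}[\beta]$-basis of $\mathbb{Z}[\beta][x_1,\dots,x_n]$.
\end{theorem}
\begin{proof}
Let $b$ be a glide of $a$. By (G1) and (G3), we have $b\ge a$ and $|b|=|a|+\ex(b)$. Hence $b$ is either the all-black glide $a$ or is lexicographically larger than $a$. By (G1) and (G2), no entry of $b$ exceeds the largest entry of $a$. So for each $m$, the families $\{\glide_a\}$ and $\{x^a\}$ indexed by $a\in\{0,\dots,m\}^n$ are related by a unitriangular matrix.
\end{proof}

\subsection{Flagged arrays}
Our words have real numbers as letters, and \emph{decreasing} always means strictly decreasing. The {\bf collapse} $\overline{U}$ of a word $U$ replaces each maximal string of equal consecutive letters by one copy of that letter; for example, $\overline{33223}=323$. We call $U$ {\bf collapsed} if $\overline U=U$. The {\bf runs} of $U$ are its maximal decreasing strings of consecutive letters, and $|U|$ is its length.

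\begin{definition}
An {\bf array} is a sequence $D=(D_1,D_2,\dots)$ of decreasing words, called {\bf rows}, all but finitely many of them empty. Put
\[
\wt(D):=(|D_1|,|D_2|,\dots),\qquad |D|:=|\wt(D)|,\qquad \word(D):=\overline{D_1D_2\cdots}.
\]
The array is {\bf flagged} if, for each $i$, every letter of $D_i$ is at least $i$. A flagged array is {\bf quasi-Yamanouchi} if the last letter of each nonempty row $D_i$ is less than $i+1$ or less than some letter of $D_{i+1}$.
\end{definition}

Let $W$ be a collapsed word with runs $R_1,\dots,R_\ell$, and let $m_j$ be the integer part of the last letter of $R_j$. Define integers $n_1<\dots<n_\ell$ by
\begin{equation}\label{eq:recursion}
n_j=\min(m_j,\,n_{j+1}-1),\qquad n_{\ell+1}=\infty.
\end{equation}
For any integers $i_1<\dots<i_\ell$, downward induction on $j$ gives
\begin{equation}\label{eq:bounds}
i_j\le m_j\text{ for all }j\quad\Longleftrightarrow\quad i_j\le n_j\text{ for all }j.
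\end{equation}
When the $n_j$ are positive, let $Q_W$ be the array with $R_j$ in row $n_j$ for each $j$ and all other rows empty.

\begin{lemma}\label{lem:key}
Suppose the set $[W]$ of flagged arrays with word $W$ is nonempty. Then the $n_j$ are positive, $Q_W$ is the unique quasi-Yamanouchi element of $[W]$, and
\[
\sum_{D\in[W]}\beta^{|D|}x^{\wt(D)}=\beta^{|Q_W|}\,\glide_{\wt(Q_W)}.
\]
\end{lemma}
\begin{proof}
An array $D$ with word $W$, flagged or not, spells out $W$ row by row. Each nonempty row starts either with the next unwritten letter of $W$ or with a repeat of the letter last written, and it continues with unwritten letters. Let $b$ be $\wt(D)$, with $b_i$ colored red when row $i$ starts with a repeat. Row $i$ advances $b_i$ letters through $W$, or $b_i-1$ letters if $b_i$ is red. So $b$ determines $D$, and $\ex(b)=|D|-|W|$.

Such a spelling of $W$ has decreasing rows exactly when each row stays within one run. This means that the rows fall into consecutive blocks, ending in nonempty rows $i_1<\dots<i_\ell$, where the $j$th block does not start with a repeat and advances through the $|R_j|$ letters of $R_j$. Hence $D\mapsto b$ is a bijection from arrays with word $W$ to weak kompositions with blocks satisfying (G1) and (G2), where $a_{n_j}:=|R_j|$.

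The smallest letter of the $j$th block is the last letter of $R_j$, and it occurs in the last row $i_j$ of the block. So $D$ is flagged if and only if $i_j\le m_j$ for all $j$, which by \eqref{eq:bounds} is (G3). Since some $D$ is flagged, the $n_j$ are positive, and $a=\wt(Q_W)$. Thus $[W]$ corresponds to the set of glides of $\wt(Q_W)$. As $|Q_W|=|W|$, the formula follows.

It remains to decide when $D\in[W]$ is quasi-Yamanouchi. Suppose the $j$th block has a nonempty row $i<i_j$, with last letter $t$. Then $t\ge m_j\ge i_j\ge i+1$, and row $i+1$, being in the same block, has no letter greater than $t$. So the condition fails. We may therefore assume that each $R_j$ is written entirely in row $i_j$, with all other rows empty. The first letter of $R_{j+1}$ exceeds the last letter of $R_j$, so the condition on row $i_j$ now says that $i_j=m_j$ or $i_j=i_{j+1}-1$, where $i_{\ell+1}=\infty$. Since $i_j$ is at most both of these numbers, the conditions on all rows together are the recursion~\eqref{eq:recursion}. They hold if and only if $D=Q_W$.
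\end{proof}

\begin{example}
The word $W=323$ has runs $32$ and $3$, with $(n_1,n_2)=(2,3)$. Writing $\epsilon$ for the empty word, the elements of $[W]$ and the corresponding glides of $021$ are
\[
\begin{array}{cccc}
(\epsilon,32,3)&(3,2,3)&(32,\epsilon,3)&(32,3,\epsilon)\\
021&111&201&210\\[2mm]
(3,32,3)&(32,2,3)&(32,3,3)&\\
1\red{2}1&2\red{1}1&21\red{1}&
\end{array}
\]
The first of these arrays is $Q_W$.
\end{example}

\subsection{Grouping pipe dreams by their words}
Give a cross $(i,j)$ the letter $i+j-1$, and read each row from right to left. This identifies pipe dreams with flagged arrays of integers, preserving weights. The two meanings of quasi-Yamanouchi agree: a cross $(i,j)$ is in column $1$ exactly when its letter is less than $i+1$, and it is weakly left of $(i+1,j')$ exactly when $i+j-1<i+j'$.

The next fact is part of the standard description of pipe dreams by Demazure products (cf.\ \cite{FK,KM}).

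\begin{lemma}\label{lem:permutation}
The permutation $w$ of a pipe dream $P$ depends only on $\word(P)$.
\end{lemma}
\begin{proof}
At each stage of the reduction, the cells still to be visited are bounded on the southwest by a lattice path from the corner of the quadrant. List the pipes in the order in which they meet this path. The list begins as $1,2,3,\dots$ and ends as $w^{-1}$. The pipes entering the cell $(i,j)$ occupy places $k$ and $k+1$, where $k=i+j-1$. A turn leaves them in place. A cross exchanges them unless they have already crossed, that is, unless they are in decreasing order. So a cross with letter $k$ sorts places $k$ and $k+1$ into decreasing order. The crosses are visited in reverse reading order, and sorting the same two places twice in succession has the effect of sorting them once.
\end{proof}

\begin{theorem}[\cite{PS}]\label{thm:expansion}
Every permutation $w$ satisfies
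\[
\cgroth_w=\sum_{Q\in\QPD(w)}\beta^{\ex(Q)}\glide_{\wt(Q)}.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:permutation}, $\PD(w)$ is a disjoint union of sets $[W]$. Apply Lemma~\ref{lem:key} to each, add the results, and divide by $\beta^{\inv(w)}$, using \eqref{eq:excess}.
\end{proof}

\begin{example}
The pipe dreams for $1432$ have the words $323$, $232$, $2323$, $3232$ and $32323$. Placing the runs of each word by \eqref{eq:recursion} gives
\[
\cgroth_{1432}=\glide_{021}+\glide_{120}+\beta\glide_{121}+\beta\glide_{220}+\beta^2\glide_{221}.
\]
\end{example}

\section{Products in the glide basis}\label{sec:products}

\subsection{Genomic shuffles}
We first state the rule of \cite{PS} with real letters. Fix weak compositions $a$ and $b$ of length $n$. For $1\le i\le n$, choose $a_i+b_i$ distinct numbers in the interval $[i,i+1)$. Put the largest $a_i$ of them into an alphabet $\cA$ and the rest into an alphabet $\cB$. The array whose $i$th row consists of $\cA\cap[i,i+1)$ is flagged and quasi-Yamanouchi; let $A$ be its word. Define $B$ from $\cB$ in the same way. By Lemma~\ref{lem:key}, these two arrays are $Q_A$ and $Q_B$, so
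\begin{equation}\label{eq:AB}
\wt(Q_A)=a\qquad\text{and}\qquad\wt(Q_B)=b.
\end{equation}

For a word or array $U$, let $U|_\cA$ be the result of deleting all letters outside $\cA$. A {\bf genotype} of $U$ is any result of deleting all but one occurrence of each of its letters. A {\bf shuffle} of $A$ and $B$ is a word $U$ in $\cA\cup\cB$ with $U|_\cA=A$ and $U|_\cB=B$. Call an array {\bf admissible} if each of its genotypes $G$ has $\wt(G|_\cA)\ge a$ and $\wt(G|_\cB)\ge b$. Finally, let $\Runs(C)$ be the array whose $j$th row is the $j$th run of the word $C$.

\begin{definition}[\cite{PS}]\label{def:rule}
The {\bf genomic shuffle product} $A\shuffle_\gen B$ consists of the collapsed words all of whose genotypes are shuffles of $A$ and $B$. The {\bf genomic shuffle set} $\GSS(a,b)$ consists of those $C\in A\shuffle_\gen B$ for which $\Runs(C)$ is admissible. For such $C$, let $\Bump(C)$ be the admissible array of dominance-least weight among those obtained by inserting empty rows into $\Runs(C)$. Put
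\[
g_{a,b}^c:=\#\{C\in\GSS(a,b):\wt(\Bump(C))=c\}.
\]
\end{definition}

\begin{remark}
In \cite{PS}, the $k$th letters in row $i$ of $Q_A$ and of $Q_B$ are the superscripted symbols $(2n-2i+1)^k$ and $(2n-2i+2)^k$, ordered lexicographically. Our renaming reverses that order, so their increasing runs are our decreasing runs. Their requirement that the superscripts on each integer weakly increase is automatic here, because our genotypes retain the superscripts. Thus $g_{a,b}^c$ is exactly the multiplicity of $c$ in their \emph{glide product} of $a$ and $b$.
\end{remark}

The next lemma only unwinds these definitions. In particular, it shows that $\Bump(C)$ exists.

\begin{lemma}\label{lem:dictionary}
Let $C$ be a collapsed word in $\cA\cup\cB$.
\begin{enumerate}
\item We have $C\in A\shuffle_\gen B$ if and only if $\overline{C|_\cA}=A$ and $\overline{C|_\cB}=B$.
\item Such a word lies in $\GSS(a,b)$ if and only if $[C]$ is nonempty, and then $\Bump(C)=Q_C$.
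\end{enumerate}
\end{lemma}
\begin{proof}
(1) Any two occurrences of different letters survive together in some genotype. So both conditions say that every letter of $\cA\cup\cB$ occurs in $C$ and that, whenever $s$ precedes $t$ in $A$ or in $B$, every $s$ in $C$ precedes every $t$.

(2) Let $S$ be the array obtained by placing the runs of $C$ in rows $i_1<\dots<i_\ell$, and let $G$ be a genotype of $S$. The letters of $\cA$ appear in $G$ in the order $A$, and the first $a_1+\dots+a_i$ of them are those less than $i+1$. Hence $\wt(G|_\cA)\ge a$ says that each $t\in\cA$ lies in the first $\lfloor t\rfloor$ rows of $G$. The same holds for $\cB$. Every occurrence of a letter survives in some genotype, so $S$ is admissible if and only if it is flagged. By \eqref{eq:bounds} for the word $C$, this means that $i_j\le n_j$ for all $j$.

If $C\in\GSS(a,b)$, it follows that $\Runs(C)\in[C]$. Conversely, if $[C]$ is nonempty, then $1\le n_1<\dots<n_\ell$ by Lemma~\ref{lem:key}, so the choice $i_j=j$ is admissible and $C\in\GSS(a,b)$. Increasing the $i_j$ lowers $\wt(S)$ in dominance order, so the least admissible choice is $i_j=n_j$.
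\end{proof}

\subsection{The Littlewood-Richardson rules}
If arrays $D$ and $E$ have no letter in common, let $D\cup E$ be the array whose $i$th row lists the letters of $D_i$ and $E_i$ in decreasing order. Its weight is $\wt(D)+\wt(E)$, and it is flagged exactly when $D$ and $E$ both are. For any array $F$ and any alphabet $\cA$, we have
\begin{equation}\label{eq:restrict}
\word(F|_\cA)=\overline{\word(F)|_\cA},
\end{equation}
since under restriction two equal adjacent letters either both disappear or remain adjacent.

\begin{theorem}[\cite{PS}]\label{thm:product}
Any weak compositions $a$ and $b$ of length $n$ satisfy
\[
\glide_a\glide_b=\sum_c\beta^{|c|-|a|-|b|}g_{a,b}^c\,\glide_c.
\]
\end{theorem}
\begin{proof}
The map $(D,E)\mapsto D\cup E$ is a bijection from $[A]\times[B]$ to the set of flagged arrays $F$ in $\cA\cup\cB$ with $\word(F|_\cA)=A$ and $\word(F|_\cB)=B$; its inverse is restriction. By \eqref{eq:restrict} and Lemma~\ref{lem:dictionary}, this set is the disjoint union of the nonempty sets $[C]$ for $C\in\GSS(a,b)$. Summing $\beta^{|F|}x^{\wt(F)}$ over it in these two ways, we obtain from Lemma~\ref{lem:key} and \eqref{eq:AB} that
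\[
\beta^{|a|}\glide_a\cdot\beta^{|b|}\glide_b=\sum_{C\in\GSS(a,b)}\beta^{|Q_C|}\glide_{\wt(Q_C)}.
\]
Since $Q_C=\Bump(C)$, this is the stated formula.
\end{proof}

\begin{example}
For $a=b=01$, we have $A=s$ and $B=t$ with $2\le t<s<3$. The genomic shuffles are the alternating words in $s$ and $t$ of length at least two. Those with at most two runs, namely $st$, $ts$, $sts$, $tst$ and $stst$, form $\GSS(a,b)$. Hence
\[
\glide_{01}^2=\glide_{02}+\glide_{11}+\beta\glide_{21}+\beta\glide_{12}+\beta^2\glide_{22}.
\]
\end{example}

\begin{theorem}[\cite{PS}]\label{thm:main}
For permutations $u$ and $v$, the expansion of $\cgroth_u\cgroth_v$ in the glide basis is
\[
\cgroth_u\cgroth_v=\sum_a\beta^{|a|-\inv(u)-\inv(v)}c_{u,v}^a\,\glide_a,
\qquad
c_{u,v}^a=\sum_{\substack{P\in\QPD(u)\\ Q\in\QPD(v)}}g_{\wt(P),\wt(Q)}^a.
\]
\end{theorem}
\begin{proof}
Expand each factor by Theorem~\ref{thm:expansion} and multiply by Theorem~\ref{thm:product}. A term $\glide_a$ arising from $(P,Q)$ carries $\beta$ to the power $\ex(P)+\ex(Q)+|a|-|P|-|Q|$, which equals $|a|-\inv(u)-\inv(v)$ by \eqref{eq:excess}.
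\end{proof}

\begin{remark}
One can also compute $c_{u,v}^a$ without shuffles. For a pipe dream $Q$, let $Q^+$ be the array obtained by adding $\frac12$ to every letter. Each flagged array with letters in $\frac12\mathbb{Z}$ equals $P\cup Q^+$ for a unique pair of pipe dreams. By \eqref{eq:restrict} and Lemma~\ref{lem:permutation}, its word determines the permutations of $P$ and $Q$. So the arrays $P\cup Q^+$ with $(P,Q)\in\PD(u)\times\PD(v)$ form a union of sets $[W]$. By Lemma~\ref{lem:key} and Theorem~\ref{thm:basis}, $c_{u,v}^a$ counts those that are quasi-Yamanouchi of weight $a$.
\end{remark}

\end{document}
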